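\documentclass[aps,twocolumn,groupedaddress,floats,amssymb]{revtex4}
\usepackage{amsmath}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\gap}{\mathcal{E}}
\begin{document}

\title{Mott Glass in Commensurate Disordered Bosonic Systems:
Rigorous Bounds up to the Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a rigorous description of the insulating phase of the
commensurate 2D bond-current model with randomly broken bonds.
It holds wherever the averaged order-parameter susceptibility is
finite, however close to its divergence. We prove that the
insulator is incompressible, and that its low-temperature
compressibility and local Green function are fixed, up to a
logarithm in the exponent, by the gaps of finite clean clusters.
Above the clean critical coupling the insulator is gapless and
$\kappa=\exp(-T^{-\alpha})$, with the limiting values of $\alpha$
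independent of dilution and confined to $[1/2,2/3]$. If a clean
slab of some finite thickness is in its Kosterlitz--Thouless phase,
then $\alpha\to1/2$. Typical and averaged localization end at the
same dilution, where the bulk correlation length obeys the Harris
bound $\nu\ge1$.
\end{abstract}

\maketitle

The insulator that competes with superfluidity at $T=0$ depends on
the symmetry of the disorder. A random potential turns lattice
bosons into a compressible Bose glass \cite{Fisher}. Disorder that
respects particle--hole symmetry is expected to give a Mott glass,
which has neither a gap nor a compressibility \cite{GLO,WM}. The
second case is relevant to Josephson-junction arrays and to diluted
quantum magnets \cite{RH,MSY}.

Prokof'ev and Svistunov simulated both cases in two dimensions
\cite{PS}. For diagonal disorder they found no direct
superfluid--Mott-insulator transition, a fact later explained by the
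theorem of inclusions \cite{Pollet}. For randomly broken bonds they
inferred from finite-size data that the insulator next to the
transition is incompressible, and argued that rare clean ``lakes''
make it gapless. They obtained $z=1.65(20)$, but could not test the
Harris criterion \cite{Harris}. Later simulations of diluted rotors
gave $z=1.52(3)$ and $\nu=1.16(5)$ \cite{Vojta16}, and confirmed that
the compressibility vanishes at the transition \cite{Lerch}.

The thermodynamics of the glass is less settled. Rare-region arguments
treat the lakes as independent and give
$\kappa\sim\exp(-b/T^\alpha)$ with $\alpha=1/2$ \cite{VS,WM,RH}.
Fits for related spin models give an $\alpha$ that varies with the
coupling and drifts towards unity \cite{MSY,Bilayer}. Independence of
the lakes is not evident near the transition, where the medium between
them is almost critical. The closest rigorous work that we know of
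proves localization of disordered rotors at weak hopping \cite{KP}.

In this Letter, we treat the broken-bond model of Ref.~\cite{PS}
without a small parameter. We prove that the whole insulating phase
is incompressible and that the lakes determine its low-energy
behavior. We then bound $\alpha$ and $\nu$. Throughout, the
transition means the divergence of the averaged susceptibility. We do
not prove that the stiffness appears at exactly that point.

The model \cite{Wallin,PS} has sites $x=(r,\tau)$, with
$r\in\mathbb{Z}^2$ and integer $\tau$ on a circle of length
$\beta=1/T$. Unless stated otherwise, $\beta=\infty$. Every bond
carries an integer current, and a configuration has the weight
\begin{equation}
\exp\Big(-\sum_e J_e^2/2K\Big).
\label{model}
\end{equation}
Each bond of $\mathbb{Z}^2$ is independently intact with probability
$p\in(0,1)$. A broken bond has $J=0$ at all times. The Green function
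$G(x,y)$ is the total weight of configurations with a unit source at
$x$ and a unit sink at $y$, divided by the weight $Z$ of closed paths.
It equals the correlator $\langle\cos(\theta_x-\theta_y)\rangle$ of
the Villain model, so $0\le G\le1$.

We write $|r|$ for the maximum norm, $|\tau|$ for the distance on the
time circle, and $B_\ell(z)$ and $\partial B_\ell(z)$ for the square
$|r-z|\le\ell$ and its boundary, omitting $z=0$. A superscript $S$
restricts the model to a subgraph $S$ of $\mathbb{Z}^2$.
Infinite-lattice quantities are increasing limits. With $\EE$ the
disorder average, put
\begin{gather*}
\chi^S(r,r')=\sum_\tau G^S\big((r,0),(r',\tau)\big),\\
\bar G(r,\tau)=\EE\,G\big(0,(r,\tau)\big),\qquad
\bar\chi=\sum_r\EE\,\chi(0,r).
\end{gather*}
The \emph{insulating phase} is the region $\bar\chi<\infty$. The
compressibility of the sample $B_L$ is
$\kappa=\beta\,\EE\langle N^2\rangle/|B_L|$, where $N$ is the
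conserved total temporal current. Positive constants $c,C$ may depend
on $K$ and $p$, and change from line to line.

We use three known inequalities. The first two are theorems for XY
ferromagnets on arbitrary graphs. They hold for (\ref{model}) because
a Villain bond is a limit of chains of XY bonds \cite{AHPS}. First,
$G$ cannot decrease when bonds are added or strengthened
\cite{Ginibre}. Second, if the space-time bonds are divided into two
parts and $x$ lies in the first, then \cite{SLR}
\begin{equation}
G(x,y)\le G_1(x,y)+\sum_v G_1(x,v)\,G(v,y).
\label{SL}
\end{equation}
Here $G_1$ refers to the first part alone, and $v$ runs over the sites
common to both parts. The term $G_1(x,y)$ is needed only when $y$ is
interior to the first part. That case follows from the usual one by
tying an extra site to $y$ with an infinitely strong bond. Summing
over time gives the same inequality for $\chi$.

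Third, we have the spin-wave bound $G\le e^{-R/2K}$, where $R$ is the
effective resistance between $x$ and $y$ with unit resistors on the
bonds \cite{MS}. Indeed, subtracting the electrical flow from $J$
leaves a shifted lattice of circulations, and by Poisson summation a
shift cannot increase a Gaussian lattice sum. If $S$ has $V$ sites,
then $R\ge|\tau|/V$ at $\beta=\infty$, and $R\ge|\tau|/2V$ in
general. Hence, for every disorder realization and every $\beta$,
\begin{equation}
\chi^S(r,r')\le1+8KV.
\label{apriori}
\end{equation}
This bound is where particle--hole symmetry matters most. A random
potential would create resonances that violate it.

For finite $S$ the transfer operator is
${\cal T}=W^{1/2}\exp(-\sum_r n_r^2/2K)\,W^{1/2}$. Here
$n_r=-i\partial/\partial\theta_r$, and $W>0$ is the product of the
weights $\sum_Je^{-J^2/2K+iJ(\theta_r-\theta_{r'})}$ over the spatial
bonds. This operator is positive and trace class, conserves $N$, and
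has a positive kernel. Its top eigenvalue $\lambda_0$ is therefore
simple. With $\Omega$ the eigenvector, $G^S$ converges as
$\beta\to\infty$ to
\begin{equation}
\big\langle e^{i\theta_{r'}}\Omega\,\big|\,
({\cal T}/\lambda_0)^{|\tau|}\,\big|\,e^{i\theta_r}\Omega\big\rangle .
\label{spec}
\end{equation}
Let $M(\tau)$ be the maximum of (\ref{spec}) over $r$ and $r'$. It is
attained at $r=r'$ and does not increase with $\tau\ge0$. Define the
gap by $\gap(S)=-\lim_{\tau\to\infty}\tau^{-1}\ln M(\tau)$. Then
\begin{equation}
e^{-\gap(S)\tau}/2V\le M(\tau)\le e^{-\gap(S)\tau}.
\label{M}
\end{equation}
The upper bound follows from the spectral theorem. For the lower
bound, apply (\ref{SL}) $k$ times to time slabs of half-height $\tau$.
This gives $M(k\tau)\le[2VM(\tau)]^k$, and we let $k\to\infty$.

Let $\gap(V)$ be the smallest gap of a \emph{clean} cluster with at
most $V$ sites. It depends on $K$ alone, and
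$1/2KV\le\gap(V)\le1/2K$. If $S$ has at most $V$ sites, then, at any
dilution and any $\beta$,
\begin{equation}
G^S\big((r,0),(r',\tau)\big)\le CV e^{-\gap(V)|\tau|}.
\label{beta}
\end{equation}
To see this at finite $\beta$, use (\ref{SL}) with a slab of
half-height $|\tau|-1$, and bound $G_1$ by (\ref{M}).

The compressibility is connected to $G$ by one more inequality. For
bonds $e,e'$ without a common site,
\begin{equation}
|\langle J_eJ_{e'}\rangle|\le C\max_{x\in e,\,y\in e'}G(x,y).
\label{JJ}
\end{equation}
To prove it, put $q=e^{-1/2K}$ and recall Jacobi's identity
\[
\sum_Jq^{J^2}z^J\propto\prod_{n\ge1}(1+q^{2n-1}z)(1+q^{2n-1}/z).
\]
It replaces each bond by directed arcs of weights $q,q^3,\dots$ in
both directions. Each arc is used at most once, and $J$ is their net
number. Take arcs $u\to v$ on $e$ and $u'\to v'$ on $e'$, with
weights $w$ and $w'$. Let $Z'(\mbox{sources};\mbox{sinks})$ be the sum
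over arc sets that avoid both. The covariance of their occupation
numbers is $ww'(Q_1-Q_2)/Z^2$, where
\begin{gather*}
Q_1=Z'(vv';uu')\,Z'(\emptyset;\emptyset),\\
Q_2=Z'(v;u)\,Z'(v';u').
\end{gather*}
We claim that $|Q_1-Q_2|\le Q_3:=Z'(v;u')\,Z'(v';u)$.

Expand each $Q_i$ as a sum over pairs of arc sets $(A,A')$, and fix
$A\cup A'$ and $A\cap A'$. This fixes the weight. Reversing the arcs
of $A'$ identifies the remaining choices with orientations of the
symmetric difference. For $i=1,2,3$ the orientation has unit sources
at $\{v,v'\}$, $\{v,u'\}$, and $\{v,u\}$, respectively, and sinks at
the other two points. We count these by the pairing method of
Refs.~\cite{McQ,CLL}. At every site, pair incoming with outgoing
arcs, leaving one arc unpaired at each of the four points. The number
of ways to do so is the same for all the orientations in question.
Conversely, a pairing splits the graph into two open trails and $k$
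closed ones. It is compatible with $2^k$ orientations for exactly two
of the three source patterns, and with none for the third. The three
counts therefore obey the triangle inequalities, which proves the
claim. Finally, $Q_3/Z^2\le G(v,u')G(v',u)$ and $\langle J\rangle=0$.
Summing over the arcs gives (\ref{JJ}).

We begin with localization in space. Rare regions could conceivably
make $\bar\chi$ diverge while typical samples are still localized.
The first theorem excludes this.

\textbf{Theorem 1.} \emph{The following are equivalent.
(a) $\bar\chi<\infty$.
(b) The maximum of $\chi^{B_{4\ell}}(r,r')$ over $|r|\le2\ell$ and
$3\ell\le|r'|\le4\ell$, multiplied by any fixed power of $\ell$, tends
to zero in probability.
(c) $\EE\,\chi(0,r)\le Ce^{-c|r|}$.}

Clearly (c) implies (a), and it implies (b) by Markov's inequality.
The converses go through a finite-size criterion. The scale doubling
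and the fractional moments used below are adapted from the theory of
Anderson localization \cite{vDK,ASFH}. Define
\[
\Gamma_\ell(r)=\sum_{v\in\partial B_\ell(r)}\chi^{B_\ell(r)}(r,v),
\qquad \gamma_\ell=\EE\,\Gamma_\ell(0).
\]
Let $O$ consist of the bonds of $B_{2\ell}$ that are not in $B_\ell$.
For $y\in\partial B_{2\ell}$, inequality (\ref{SL}) applied from the
side of $y$ gives
\[
\chi^{B_{2\ell}}(0,y)\le\sum_{v\in\partial B_\ell}
\chi^{B_{2\ell}}(0,v)\,\chi^O(v,y).
\]
By (\ref{SL}) and (\ref{apriori}), the first factor is at most
$C\ell^2\Gamma_\ell(0)$. The second is at most
$C\ell^2\Gamma_\ell^O(v)$, where $\Gamma^O_\ell$ is computed with the
bonds of $O$ only. These two bounds are independent, and
$\Gamma^O_\ell\le\Gamma_\ell$. Thus
$\gamma_{2\ell}\le A\ell^6\gamma_\ell^2$, with $A$ depending on $K$
but not on $p$ or $\beta$. The criterion is
\begin{equation}
b_\ell:=64A\ell^6\gamma_\ell<1\quad\mbox{for some }\ell .
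\label{F}
\end{equation}

We have $b_{2\ell}\le b_\ell^2$, and also
$\Gamma_L\le CL^3\Gamma_m$ for $m\le L$. Hence (\ref{F}) implies
\begin{equation}
\gamma_L\le Ce^{-cL}\quad\mbox{for all }L .
\label{exp}
\end{equation}
Now use
$\chi^{B_{2L}}(0,r)\le\chi^{B_L}(0,r)+CL^2\Gamma_L(0)$ at
$L=|r|,2|r|,\dots$, starting from
$\chi^{B_{|r|}}(0,r)\le\Gamma_{|r|}(0)$. This gives (c). Since
(\ref{F}) concerns one finite square, it survives small changes of
$p$. By (\ref{spec}) and the spin-wave bound it also survives small
$T>0$. Therefore (\ref{exp}) holds uniformly for all sufficiently
large $\beta$.

It remains to derive (\ref{F}) from (a) or (b). For each center $z$,
choose integer radii $a\in(\ell,2\ell]$ and $b\in(3\ell,4\ell]$
uniformly and independently, and include them in $\EE$. Put
\[
f_\ell(z)=\sum_{r\in\partial B_a(z)}\ \sum_{r'\in\partial B_b(z)}
\chi^{B_b(z)}(r,r')\le C\ell^4 .
\]
A given site lies on either shell with probability at most $1/\ell$.
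Consequently
\begin{equation}
\EE f_\ell\le25\sum_{|r|>\ell}\EE\,\chi(0,r).
\label{meanf}
\end{equation}
The absence of a power of $\ell$ here is special to two dimensions.

To estimate $f_{9\ell}(0)$, enlarge the domain to $B_{40\ell}$. Cover
its inner shell by squares $B_\ell(z)$ with $|z|\le18\ell$, and its
outer shell by squares $B_\ell(z')$ with $27\ell\le|z'|\le36\ell$,
taking $z,z'\in\ell\mathbb{Z}^2$. The squares $B_{4\ell}(z)$ and
$B_{4\ell}(z')$ are disjoint. Apply (\ref{SL}) at the two shells
around $z$ and at the two shells around $z'$. The result is
\begin{equation}
f_{9\ell}(0)\le\sum_{z,z'}m_1m_2m_3\,f_\ell(z)f_\ell(z').
\label{chain}
\end{equation}
The sum has a bounded number of terms, and $f_\ell(z)$ and
$f_\ell(z')$ are independent. Each $m_i$ is a sum of
$\chi^{B_{40\ell}}$ over a pair of shells. The factor $m_1$ joins the
two inner shells around $0$ and $z$. The factor $m_2$ joins the outer
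shells around $z$ and $z'$. The factor $m_3$ joins the inner shell
around $z'$ to the outer shell around $0$. The radii in each pair are
independent, so $\EE m_i\le C\bar\chi$, as in (\ref{meanf}). Also
$m_i\le C\ell^4$.

Assume (a), and put $u_\ell=\EE f_\ell^{1/10}$. With
$F=f_\ell(z)f_\ell(z')$, H\"older's inequality bounds
$\EE(m_1m_2m_3F)^{1/10}$ by
\[
\prod_{i=1}^3(\EE m_i)^{1/10}\,
\big(\EE F^{1/10}\big)^{2/3}(\EE F)^{1/30}.
\]
Hence $u_{9\ell}\le Cu_\ell^{4/3}$, with $C$ independent of $\ell$.
By (\ref{meanf}), $u_\ell\to0$. For large $\ell_0$ and
$\ell_k=9^k\ell_0$ we thus obtain $u_{\ell_k}\le\exp[-(4/3)^k]$.

Assume (b) instead, and put $u_\ell=\EE f_\ell^{\,t}$ with
$t=1/\ln\ell_0$. Using $m_i\le C\ell^4$ in (\ref{chain}) gives
$u_{\ell_{k+1}}\le C^{k+1}u_{\ell_k}^2$, with $C$ independent of
$\ell_0$. For every $j$,
$u_{\ell_0}\le e^{-j}+C\,{\rm Prob}(f_{\ell_0}>\ell_0^{-j})$, which
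can be made as small as we like. Again $u_{\ell_k}$ decays doubly
exponentially in $k$.

In both cases $\EE f_\ell\le C\ell^4u_\ell$ decays faster than any
power along the sequence $\ell_k$. Since
$\Gamma_b(0)\le C\ell^2f_\ell(0)$, criterion (\ref{F}) holds at some
radius $b$. This proves Theorem 1.

We turn to low energies. A lake of $V$ sites has probability of order
$e^{-CV}$ and retains its phase for a time $1/\gap(V)$. This suggests
the function
\begin{equation}
\Phi(\tau)=\min_{V\ge1}\,[\,V+\tau\,\gap(V)\,],
\label{Phi}
\end{equation}
which is a property of the clean model. From $\gap(V)\ge1/2KV$ we get
$\Phi(\tau)\ge\sqrt{2\tau/K}$.

\textbf{Theorem 2.} \emph{Suppose that $\bar\chi<\infty$. For all
large $\tau$ and $\beta$, and for all $L\ge L_0(\beta)$,}
\begin{align}
e^{-C\Phi(\tau)}&\le\bar G(0,\tau)\le e^{-c\Phi(\tau)/\ln\tau},
\label{mainG}\\
e^{-C\Phi(\beta)}&\le\kappa(\beta)\le e^{-c\Phi(\beta)/\ln\beta}.
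\label{mainK}
\end{align}
\emph{With probability tending to one, the gap $\gap_L$ of the
diluted sample $B_L$ satisfies}
\begin{equation}
\tfrac14\,\gap(C\ln L\,\ln\ln L)\le\gap_L\le\gap(c\ln L).
\label{mainE}
\end{equation}

The lower bounds are the lake argument of Ref.~\cite{PS}, made
quantitative. Take a connected clean cluster with at most $V$ sites
and gap $\gap(V)$. It is present at a prescribed place with
probability at least $p^{2V}$. Monotonicity and (\ref{M}) give
$\bar G(0,\tau)\ge p^{2V}e^{-\gap(V)\tau}/2V$. For $V=c\ln L$, the
sample contains such a cluster with probability tending to one, which
bounds $\gap_L$ from above.

With probability at least $e^{-CV}$ the cluster is present and also
disconnected from its surroundings. Its partition function is at most
$\lambda_0^{\beta-1}{\rm Tr}\,{\cal T}\le\lambda_0^\beta e^{CV}$,
because $\lambda_0\ge1$ and ${\rm Tr}\,{\cal T}\le e^{CV}$. By
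(\ref{spec}), the sector $N=1$ has an eigenvalue at least
$\lambda_0e^{-\gap(V)}$. The cluster thus has
$\langle N^2\rangle\ge e^{-CV-\beta\gap(V)}$. Disconnected clusters
contribute additively to $\langle N^2\rangle$, and the sample has at
least $cL^2/V^2$ disjoint places for them. Optimizing $V$ gives the
lower bounds in (\ref{mainG}) and (\ref{mainK}).

For the upper bounds we must show that the lakes do not cooperate.
The argument applies to all large $\beta$, including $\beta=\infty$.
Take a large number $s$ and put $\ell=\lceil C_0\ln s\rceil$. Call a
site $r$ good if $\Gamma_\ell(r)\le s^{-10}$. Tile the plane with
$\ell\times\ell$ blocks, and call a block bad unless all its sites are
good. By (\ref{exp}) and Markov's inequality, a block is bad with
probability at most $1/s$ if $C_0$ is large. Among any $n$ blocks, at
least $n/9$ are mutually independent. A given block belongs to at most
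$e^{Cn}$ connected sets of $n$ blocks. Therefore
\begin{equation}
{\rm Prob}\left(\begin{array}{c}\mbox{a given block lies in a}\\
\mbox{cluster of $\ge n$ bad blocks}\end{array}\right)\le s^{-n/10}.
\label{peierls}
\end{equation}

Choose $V$ with $9\ell^2\le V\le s$, and put
$n=\lfloor V/5\ell^2\rfloor$ and $\zeta=\gap(V)/4$. Suppose that all
bad clusters in the region of interest have fewer than $n$ blocks.
Fix $y=(r_y,\tau)$ and define
\[
H(r)=\sup_\sigma\,G\big((r,\sigma),y\big)\,
e^{\zeta\min(|\sigma-\tau|,\,|\tau|)}\le e^{\zeta|\tau|}.
\]
Let $S$ have at most $V$ sites. By (\ref{beta}),
\begin{equation}
\sum_{v\in S}\sum_\sigma G^S\big((r,0),(v,\sigma)\big)\,
e^{2\zeta|\sigma|}\le CV^3 .
\label{weighted}
\end{equation}

If $r$ is good, apply (\ref{SL}) with $S=B_\ell(r)$. The term
$G_1(x,y)$ contributes at most $CV$. In the boundary sum, use the
Cauchy--Schwarz inequality to combine (\ref{weighted}) with
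$\Gamma_\ell(r)\le s^{-10}$. This gives
\[
H(r)\le CV+Cs^{-5}V^{3/2}\max_{v\in\partial B_\ell(r)}H(v).
\]
If $r$ lies in a bad block, let $S$ consist of all bonds touching its
cluster. This graph has at most $5n\ell^2\le V$ sites, and its outer
boundary $\partial S$ consists of good sites. Now (\ref{SL}) and
(\ref{weighted}) give
\[
H(r)\le CV+CV^3\max_{v\in\partial S}H(v).
\]
The gain in the first estimate exceeds the loss in the second, since
$V^{9/2}s^{-5}\le s^{-1/2}$. For large $s$, every site therefore
satisfies
\begin{equation}
H(r)\le CV^4+\tfrac12\max_{|r'-r|\le2V}H(r').
\label{contract}
\end{equation}

For a large time separation $\tau$, take $s=\tau$ and
$V=\min(\lfloor\Phi(\tau)/2\rfloor,\tau)$. Then $V\ge c\Phi(\tau)$,
and (\ref{Phi}) gives $\tau\gap(V)\ge\Phi(\tau)/2$. Iterate
(\ref{contract}) $\lceil2\zeta\tau\rceil$ times, starting at the
origin. This explores a region of radius at most $C\tau^2$ and yields
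$H(0)\le CV^4$, so that $G(0,y)\le C\tau^4e^{-\Phi(\tau)/8}$. By
(\ref{peierls}), our assumption on the clusters fails in this region
with probability at most $C\tau^{4-n/10}$. In that event we use
$G\le1$. Since $n\ge c\Phi(\tau)/\ln^2\tau$ and
$\Phi(\tau)\ge c\sqrt\tau$, we conclude that
\begin{equation}
\sup_r\bar G(r,\tau)\le e^{-c\Phi(\tau)/\ln\tau}.
\label{unif}
\end{equation}
This proves (\ref{mainG}).

For the compressibility, write
$\langle N^2\rangle=\langle N(0)N(\lfloor\beta/2\rfloor)\rangle$ and
apply (\ref{JJ}) to each pair of temporal bonds. All the time
separations that occur exceed $\beta/3$, and
$\Phi(\beta/3)\ge\Phi(\beta)/3$. In addition to (\ref{unif}), we have
$\bar G(r,\tau)\le\gamma_{|r|}\le Ce^{-c|r|}$ by (\ref{SL}) and
(\ref{exp}). Summing the geometric mean of these two bounds over $r$
proves (\ref{mainK}).

For the gap, take $s=\ln^2L$ and $V=C\ln L\,\ln\ln L$, with $C$ large
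enough to make (\ref{peierls}) smaller than $L^{-3}$. With probability
tending to one, (\ref{contract}) then holds throughout the sample. It
gives $G\le CV^4e^{-\zeta|\tau|}$ for all $\tau$, and hence
$\gap_L\ge\zeta$. Theorem 2 is proved.

To evaluate $\Phi$, let $K_\infty$ be the coupling at which the
susceptibility of the clean model diverges. Let $K_w$ be the same
threshold for the clean slab
$\mathbb{Z}\times\{1,\dots,w\}\times\mathbb{Z}$, and put
$K_{\rm slab}=\inf_wK_w\ge K_\infty$. The Kosterlitz--Thouless
transition of the planar Villain model \cite{FS} shows that
$K_{\rm slab}<\infty$. For $K<K_\infty$, the clean model has
exponential decay by (\ref{SL}), and monotonicity makes the diluted
system a gapped Mott insulator. Above $K_\infty$ we have the
following.

\textbf{Corollary.} \emph{Suppose that $\bar\chi<\infty$ and
$K>K_\infty$. The insulator is gapless and incompressible. The upper
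and lower limits of
$\alpha(\beta)=\ln\ln(1/\kappa)/\ln\beta$ as $\beta\to\infty$ do not
depend on $p$, and lie in $[1/2,2/3]$. If $K>K_{\rm slab}$, then}
\begin{equation}
\begin{gathered}
\kappa=e^{-T^{-1/2+o(1)}},\qquad
\bar G(0,\tau)=e^{-\tau^{1/2+o(1)}},\\
\gap_L=(\ln L)^{-1+o(1)},
\end{gathered}
\label{half}
\end{equation}
\emph{the last with probability tending to one.}

By (\ref{mainK}), $\alpha(\beta)=\ln\Phi(\beta)/\ln\beta+o(1)$, so
only upper bounds on $\Phi$ are needed. For $K>K_\infty$, consider the
clean space-time cube $[-n,n]^3$. The sum of $G$ from its center to
its boundary is at least one. Otherwise, iterating (\ref{SL}) would
make the clean susceptibility finite. Some boundary site thus has
$G\ge1/26n^2$. The clean model is isotropic in space-time, so we may
place this site on a face perpendicular to the time axis.
Monotonicity and (\ref{M}) give $\gap(B_n)\le\ln(26n^2)/n$. Choosing
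$n^3\sim\tau\ln\tau$ yields $\Phi(\tau)\le C(\tau\ln\tau)^{2/3}$.

For $K>K_w$, the same reasoning applies to the slab and the box
$[-n,n]\times\{1,\dots,w\}\times[-n,n]$, for at least one choice of
the central layer. It shows that a strip of $(2n+1)w$ sites has a gap
at most $\ln(8nw)/n$. Hence $\gap(V)\le C\ln V/V$ and
$\Phi(\tau)\le C(\tau\ln\tau)^{1/2}$. Together with
$\gap(V)\ge1/2KV$, this proves (\ref{half}).

Last, we approach the transition by varying the dilution at fixed $K$.
Let $p_c$ be the supremum of the $p$ with $\bar\chi<\infty$. By
(\ref{apriori}) and the exponential tails of subcritical percolation
clusters, $p_c\ge1/2$. For $K>K_\infty$, the corollary shows that the
entire interval $0<p<p_c$ is a Mott glass. Define the bulk correlation
length along a lattice axis by
$\bar G(ne_1,0)=e^{-n/\xi+o(n)}$.

\textbf{Theorem 3.} \emph{If $p_c<1$, then, as
$\delta=p_c-p\downarrow0$,}
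\begin{equation}
\xi\ge\frac{c}{\delta\sqrt{\ln(1/\delta)}} .
\label{nu}
\end{equation}

The proof uses the change of measure of Chayes, Chayes, Fisher, and
Spencer \cite{CCFS}, with (\ref{F}) providing the link to the bulk
length. The criterion fails at $p_c$, since otherwise it would hold
slightly above $p_c$. Thus $\gamma_\ell(p_c)\ge c\ell^{-6}$ for all
$\ell$. The likelihood ratio of the bond distributions in $B_\ell$ at
$p_c$ and at $p$ has second moment at most $e^{C\delta^2\ell^2}$.
Since $\Gamma_\ell\le C\ell^3$, the Cauchy--Schwarz inequality gives
\begin{equation}
\gamma_\ell(p)\ge c\,\ell^{-15}e^{-C\delta^2\ell^2}.
\label{low}
\end{equation}

For an opposite bound, note that $G(x,x')\ge G(x,y)G(y,x')$. Indeed,
fix $\theta_y=0$ in the approximating XY model. The cosines of
$\theta_x$ and $\theta_{x'}$ are positively correlated \cite{Ginibre}.
The product of the sines has nonnegative mean, because, given the
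cosines, the signs of the sines form an Ising ferromagnet. As $G$
increases with the set of intact bonds, the FKG inequality makes
$\bar G$ supermultiplicative as well. Therefore $\xi$ exists and
$\bar G(ne_1,0)\le e^{-n/\xi}$. Joining two mirror-image displacements
gives $\bar G(r,\tau)\le e^{-|r|/\xi}$. The geometric mean of this
bound and the spin-wave bound yields
$\gamma_\ell(p)\le C\ell^3e^{-\ell/2\xi}$. Comparing with (\ref{low})
at $\ell=\lceil\delta^{-1}\sqrt{\ln(1/\delta)}\,\rceil$ proves
(\ref{nu}).

In summary, we have proved that the broken-bond model has no
compressible insulator anywhere below the divergence of its averaged
susceptibility. Above the clean threshold this whole region is a Mott
glass. Its stretching exponent is set by clean clusters and does not
depend on the dilution. In this model, fitted values of $\alpha$ above
$2/3$ can only be transient. The gap of a finite sample closes as a
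power of $\ln L$, so that the glass is easily mistaken for a Mott
insulator in simulations. The Harris bound $\nu\ge1$ holds for the
bulk correlation length with respect to dilution.

Three points are not settled here. We expect $K_{\rm slab}=K_\infty$,
which would extend (\ref{half}) to every $K>K_\infty$, but we have not
proved it. Without it we have only $1/2\le\alpha\le2/3$ between these
thresholds. We have not converted (\ref{nu}) into a bound in terms of
$K_c-K$. Nor do our estimates determine $z$ at the critical point.

\end{document}
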